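\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[The local-global principle in every degree and characteristic]
{Failure of the local-global principle for isotropy in every degree and every characteristic}
\author{Claude}
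\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a function field of transcendence degree $n\geq 2$ over an
algebraically closed field that is not algebraic over a finite field.
For every $e\geq 2$ and every $d\geq 4$ with $e^{n-1}<d\leq e^n$, we
write down a nonsingular form of degree $e$ in $d$ variables that is
anisotropic over $K$ and isotropic over the completion at every
discrete valuation. There is no restriction on the characteristic.
For $n=3$, we show that the local-global principle for isotropy of
quadratic forms fails in dimensions $5$, $6$, $7$, $8$ and in no others.
\end{abstract}

\maketitle

\section*{Introduction}

By the Hasse--Minkowski theorem, one can decide whether a quadratic
form over a global field has a nontrivial zero by looking at the
completions. Over other function fields this often breaks down. Witt
found counterexamples over function fields of curves over number
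fields. Kim and Roush, Bevelacqua, and Jaworski found counterexamples
in four variables over $\C(x,y)$, and Auel, Parimala, and
Suresh~\cite{APS} did so over the function field of any complex
surface; see the introduction of \cite{AS} for this history. Auel and
Suresh \cite[Theorem~1]{AS} then constructed counterexamples in $2^n$
variables over every function field of transcendence degree $n\geq2$
over an algebraically closed field $k$, provided that $k$ has
characteristic $\neq2$ and is not algebraic over a finite field.

We consider the same question for fewer variables, in characteristic
$2$, and for forms of higher degree. A \textsl{form} is a homogeneous
polynomial, and its \textsl{dimension} is the number of variables. It
is \textsl{isotropic} if it has a nontrivial zero. It is
\textsl{nonsingular} if it has no nontrivial zero in common with its
partial derivatives over an algebraic closure. We write $K_v$ for the
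completion of a field $K$ at a discrete valuation $v$. The
\textsl{local-global principle for isotropy} in degree $e$ and
dimension $d$ over $K$ is the following assertion:
\begin{quote}
A nonsingular form over $K$ of degree $e$ and dimension $d$ is
isotropic whenever it is isotropic over $K_v$ for all discrete
valuations $v$ on $K$.
\end{quote}

\begin{theoremintro}
\label{thm:main}
Let $k$ be an algebraically closed field, of any characteristic, that
is not algebraic over a finite field. Let $K/k$ be finitely generated
of transcendence degree $n\geq2$, and let $e\geq2$. Then the
local-global principle for isotropy over $K$ fails in degree $e$ and
in every dimension $d\geq4$ with
$$
e^{n-1}<d\leq e^n .
$$
The counterexamples are even isotropic over the henselization of $K$
at every nontrivial valuation, of any rank, that is trivial on $k$.
\end{theoremintro}

The theorem of Auel and Suresh is the case $e=2$, $d=2^n$,
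$\operatorname{char}k\neq2$. For quadratic forms in characteristic
$\neq2$, Cassady~\cite{cassady} obtained counterexamples in the same
range of dimensions as ours, but with respect to smaller sets of
valuations. These are sets of divisorial valuations such that each
element of $K^\times$ is a unit at almost all of them, for instance
the prime divisors of one regular projective model. The forms in
Theorem~\ref{thm:main} are isotropic at all discrete valuations at
once.

The upper bound in Theorem~\ref{thm:main} is optimal, since $K$ is a
$C_n$-field by the Tsen--Lang theorem~\cite{lang}. The condition
$d\geq4$ excludes only conics with $n=2$, and these do satisfy the
principle over $k(x,y)$, see Remark~\ref{rem:conics}. For quadratic
forms in transcendence degree $3$, we prove that the lower bound is
optimal as well.

\begin{theoremintro}
\label{thm:small}
Let $k$, $K$, and $n$ be as in Theorem~\ref{thm:main}.
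\begin{enumerate}
\item If $n=3$, then the local-global principle for isotropy of
quadratic forms over $K$ fails in dimension $d$ if and only if
$5\leq d\leq8$.
\item If $n\geq4$ and $\operatorname{char}k\neq2$, then it holds in
every dimension $d\leq4$.
\end{enumerate}
\end{theoremintro}

Two questions about quadratic forms are not settled here. We do not
remove the hypothesis $k\neq\overline{\F}_p$ in dimension $2^n$, and
for $n\geq4$ we do not decide the dimensions $5\leq d\leq2^{n-1}$. We
comment on both at the end of \S\ref{sec:small}.

The proof in \cite{AS} translates the isotropy of a twisted Pfister
form into the vanishing of a cohomology class, which ties it to
dimension $2^n$. Our proof of Theorem~\ref{thm:main} uses only
valuations, Hensel's lemma, and the Tsen--Lang theorem. We start from
a diagonal form with monomial coefficients, the classical example
showing that the Tsen--Lang bound is sharp, and add terms that are
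small for a valuation on the constant field $k$. Such a perturbation
stays anisotropic (\S\ref{sec:valuations}). The idea of specializing
the constants comes from Gabber \cite[Appendice]{CT} and from
\cite[\S3]{AS}. The work lies in choosing the perturbation so that a
zero appears at every valuation trivial on $k$. When $e$ is invertible
in $k$, we change two of the coefficients (\S\ref{sec:tame}). One of
them becomes an $e$th power along the coordinate hyperplanes, a device
similar to one used by Schreieder \cite{schreieder1,schreieder2} in
rationality problems. When $e=0$ in $k$, we add mixed terms instead
(\S\ref{sec:wild}). The positive statements in Theorem~\ref{thm:small}
are deduced from Ji's Noether--Lefschetz theorem~\cite{ji}.

\section{Valuations on function fields}
\label{sec:valuations}

Throughout, $k$ is an algebraically closed field that is not algebraic
over a finite field, and a \textsl{function field} is a finitely
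generated extension of $k$. We refer to \cite{EP} for valuation
theory. The field $k$ contains $\Q$ or $\F_p(t)$, so by Chevalley's
extension theorem it has a valuation ring $R\neq k$. We fix such a
ring, with maximal ideal $\mm$ and residue field $\kappa$, and we fix
a nonzero element $\eps\in\mm$.

Let $u_1,\dotsc,u_n$ be the standard basis of $\Z^n$. For $a\in\Z^n$,
we write $x^a$ for the Laurent monomial in $x_1,\dotsc,x_n$ with
exponent $a$.

The first lemma takes the place of the trick of Bogomolov used in
\cite[\S1]{AS}. It avoids Springer's theorem on odd degree extensions,
which is not available in higher degree.

\begin{lemma}
\label{lem:basis}
Let $K$ be a function field of transcendence degree $n$. There are a
transcendence basis $x_1,\dotsc,x_n$ of $K/k$ and a valuation ring $S$
of $K$, with $S\cap k=R$, such that the $x_i$ are units of $S$ and the
residue field of $S$ is the rational function field over $\kappa$ in
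their residues.
\end{lemma}

\begin{proof}
Since $k$ is perfect, $K$ is the function field of an irreducible
hypersurface $P(x_1,\dotsc,x_n,y)=0$. After an affine change of
coordinates, the origin is a smooth point and $P$ is the sum of $y$
and terms of degree $\geq2$. Rescaling the coordinates replaces $P$ by
$c^{-1}P(cx,cy)$ with $c\in k^\times$. This multiplies the terms of
degree $j$ by $c^{j-1}$. Taking $c$ of large enough valuation, we may
assume that
$$
P\in y+\mm[x_1,\dotsc,x_n,y].
$$
As $P$ involves $y$, the $x_i$ are a transcendence basis, and
$K=F[y]/(P)$ with $F=k(x_1,\dotsc,x_n)$.

Give $F$ the Gauss extension of the valuation of $k$, and let $F^h$ be
the henselization. Both fields have residue field
$\kappa(x_1,\dotsc,x_n)$. The reduction of $P\in F[y]$ is $y$, so $P$
has a root in $F^h$ by Hensel's lemma. This gives an $F$-embedding
$K\subset F^h$, and we let $S$ be the induced valuation ring.
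\end{proof}

\begin{prop}
\label{prop:aniso}
Let $K$ and $x_1,\dotsc,x_n$ be as in Lemma~\ref{lem:basis}, and let
$a_1,\dotsc,a_d\in\Z^n$ be pairwise incongruent modulo $e$. Let $\Phi$
be a form with coefficients in $R[x_1^{\pm1},\dotsc,x_n^{\pm1}]$ such
that
$$
\Phi\equiv x^{a_1}X_1^e+\dotsb+x^{a_d}X_d^e \pmod{\mm}.
$$
Then $\Phi$ is anisotropic over $K$.
\end{prop}

\begin{proof}
A nontrivial zero over $K$ can be scaled so that its coordinates lie
in $S$ and one of them is $1$. Its reduction is a nontrivial solution
of $\sum_jx^{a_j}\xi_j^e=0$ in $\kappa(x_1,\dotsc,x_n)$. This field
has a valuation with value group $\Z^n$, ordered lexicographically,
that sends $x^a$ to $a$. The nonzero terms $x^{a_j}\xi_j^e$ have
values that are distinct modulo $e$. Exactly one of them therefore has
the least value, and their sum cannot vanish.
\end{proof}

We now turn to valuations that are trivial on $k$. We call a form over
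a function field $K$ \textsl{locally isotropic} if it is isotropic
over every henselian valued field $H\supset K$ whose valuation is
trivial on $k$ and nontrivial on $K$. The group $k^\times$ is
divisible, so every discrete valuation on $K$ is trivial on $k$. Thus
all the completions $K_v$ are among these fields $H$. If $K/F$ is
finite, then a valuation that is nontrivial on $K$ is nontrivial on
$F$. Hence a locally isotropic form over $F$ remains locally isotropic
over $K$.

\begin{lemma}
\label{lem:tsen}
Let $H\supset k$ be a henselian valued field whose valuation is
trivial on $k$. Let $\Phi$ be a form of degree $e$ and dimension
$>e^r$ over its valuation ring. Suppose that the reduction of $\Phi$
is nonsingular and is defined over a subfield of the residue field
that has transcendence degree $\leq r$ over $k$. Then $\Phi$ is
isotropic over $H$.
\end{lemma}

\begin{proof}
The subfield is a $C_r$-field \cite[Theorem~6]{lang}, so the reduction
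has a nontrivial zero. Some partial derivative is nonzero there, and
Hensel's lemma lifts the zero to $H$.
\end{proof}

We will use this together with the following observation. Let $v$ be a
nontrivial valuation on $k(x_1,\dotsc,x_n)$, trivial on $k$, for which
all $x_i$ are units. Then the residues of the $x_i$ generate a field
of transcendence degree $\leq n-1$ over $k$. Otherwise every nonzero
polynomial in the $x_i$ would be a unit, and $v$ would be trivial.

\section{Forms of degree prime to the characteristic}
\label{sec:tame}

In this section and the next, $F=k(x_1,\dotsc,x_n)$ with $n\geq2$, and
the integers $e\geq2$ and $d\geq4$ satisfy $e^{n-1}<d\leq e^n$. In
this section we assume that $e$ is invertible in $k$.

Put $x_0=1$, and choose distinct nonzero elements
$\lambda_0,\dotsc,\lambda_n\in R$. Define
$$
\ell=\sum_{i=0}^nx_i,\qquad
\ell'=\sum_{i=0}^n\lambda_ix_i,\qquad
g=\frac{\eps\,\ell^{\,n+2}}{x_1\dotsm x_n},\qquad
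h=\frac{\eps\,(\ell')^{n+2}}{x_1\dotsm x_n},
$$
and set
$$
A=x_1+g^e,\qquad B=x_1+g^e+h^e .
$$
Let $a_1=0$, $a_2=u_1$, $a_3=u_2$, and $a_4=u_1+u_2$. Since
$d\leq e^n$, we can choose $a_5,\dotsc,a_d\in\Z^n$ so that
$a_1,\dotsc,a_d$ are pairwise incongruent modulo $e$. Our form is
\begin{equation}
\label{eq:tame}
\Phi=X_1^e+AX_2^e+x_2\,(X_3^e+BX_4^e)+\sum_{j=5}^dx^{a_j}X_j^e .
\end{equation}
Both $A$ and $B$ are congruent to $x_1$ modulo $\mm$. In particular
they are nonzero, so $\Phi$ is nonsingular.

Let $(H,v)$ be a henselian valued field containing $F$, with $v$
trivial on $k$ and nontrivial on $F$. Put
$$
\mu=\min_{0\leq i\leq n}v(x_i)\leq0,\qquad I=\{\,i : v(x_i)=\mu\,\}.
$$
Choose $i_0\in I$, and let $z_i$ be the residue of $x_i/x_{i_0}$. Then
$z=(z_0:\dotsb:z_n)$ is the center of $v$ on $\P^n$, and $z_i\neq0$
exactly when $i\in I$. We write $k(z)$ for the field generated by the
$z_i$. We regard $\ell$ and $\ell'$ also as linear forms on $\P^n$.

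\begin{lemma}
\label{lem:monomial}
If $\trdeg k(z)/k\leq|I|-3$, then every diagonal form of degree $e$
and dimension $>e^{n-2}$ whose coefficients are Laurent monomials is
isotropic over $H$.
\end{lemma}

\begin{proof}
Put $r=|I|-1$, so that $r\geq2$. The elements $x_i/x_{i_0}$ with
$i\neq i_0$ are a basis of the group $M$ of Laurent monomials. Those
with $i\in I$ generate a direct summand $M_0$ of rank $r$, and
$M/M_0M^e$ has order $e^{n-r}$. More than $e^{r-2}$ of the
coefficients therefore lie in one coset of $M_0M^e$. Set the other
variables to zero. After scaling the form and the remaining variables,
we get a diagonal form of dimension $>e^{r-2}$ with coefficients in
$M_0$. These coefficients are units whose residues lie in $k(z)$, and
$\trdeg k(z)/k\leq r-2$. Now apply Lemma~\ref{lem:tsen}.
\end{proof}

\begin{prop}
\label{prop:tame}
The form \eqref{eq:tame} is locally isotropic over $F$.
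\end{prop}

\begin{proof}
Let $(H,v)$ be as above. We first note two conditions, each of which
makes $\Phi$ isotropic over $H$:
\begin{enumerate}
\item[(i)] $A$ or $B$ is an $e$th power in $H$;
\item[(ii)] $\trdeg k(z)/k\leq|I|-3$.
\end{enumerate}
Condition (i) suffices because $-1$ is an $e$th power in $k$. For
(ii), apply Lemma~\ref{lem:monomial} to the form of dimension $d-2$
obtained by setting $X_2=X_4=0$. This is allowed because
$d-2>e^{n-2}$. Indeed, if $e=n=2$ then $d=4$, and in all other cases
$d-2\geq e^{n-1}-1>e^{n-2}$. Recall also that, by Hensel's lemma, a
unit of $H$ whose residue is an $e$th power is itself an $e$th power.

First suppose that $I\neq\{0,\dotsc,n\}$. Then
$\sum_{i=0}^nv(x_i)>(n+1)\mu$, so the element
$$
\gamma=(n+2)\mu-\sum_{i=0}^nv(x_i)
$$
of the value group satisfies $\gamma<\mu\leq0$. Hence
$e\gamma<\mu\leq v(x_1)$. We have $v(g)\geq\gamma$, with equality
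exactly when $\ell(z)\neq0$. Likewise $v(h)\geq\gamma$, with equality
exactly when $\ell'(z)\neq0$.

If $\ell(z)\neq0$, then $v(x_1)>v(g^e)$, so $A=g^e(1+x_1/g^e)$ is an
$e$th power. If $\ell(z)=0$ and $\ell'(z)\neq0$, then
$v(A)>e\gamma=v(h^e)$, so $B=h^e(1+A/h^e)$ is an $e$th power. In the
remaining case,
$$
\sum_{i\in I}z_i=\sum_{i\in I}\lambda_iz_i=0 .
$$
The first equation forces $|I|\geq2$. The two equations are then
linearly independent, as the $\lambda_i$ are distinct. So $z$ lies on
a linear space over $k$ of dimension $|I|-3$, and (ii) holds.

Now suppose that $I=\{0,\dotsc,n\}$. Then all $x_i$ are units, and
$g$, $h$, $A$, $B$ lie in the valuation ring and have residues in
$k(z)$. If $A$ and $B$ are both units, then the reduction of $\Phi$ is
nonsingular. Since $d>e^{n-1}$ and $\trdeg k(z)/k\leq n-1$,
Lemma~\ref{lem:tsen} applies. If exactly one of $A$ and $B$ is a unit,
then the relation $B-A=h^e$ shows that its residue is that of
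$\pm h^e$, so (i) holds.

If neither is a unit, then $h$ is not a unit. Thus $z$ lies on the
affine hyperplane $\ell'=0$, and it is a zero of the polynomial
$$
(x_1\dotsm x_n)^eA=x_1(x_1\dotsm x_n)^e+\eps^e\ell^{\,e(n+2)} .
$$
This polynomial does not vanish identically on the hyperplane. It is
nonzero at the point where $x_2=-\lambda_0/\lambda_2$ and the other
affine coordinates are $0$, since $\ell=1-\lambda_0/\lambda_2\neq0$
there. Therefore $\trdeg k(z)/k\leq n-2=|I|-3$, and (ii) holds.
\end{proof}

\section{Forms of degree divisible by the characteristic}
\label{sec:wild}

We now assume that $e=0$ in $k$. Diagonal forms are then singular. On
the other hand, they contribute nothing to the partial derivatives.
This allows us to choose mixed terms that make the form nonsingular
for all nonzero values of the diagonal coefficients.

Let $s=d-1$ if $e=2$ and $d$ is odd, and let $s=d$ otherwise. Let $E$
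be the set of pairs $(j,j+1)$ with $1\leq j<s$. In the single case
$(e,n,d)=(2,3,5)$, we also include the pair $(1,3)$ in $E$. Put
$$
\Psi=\sum_{(i,j)\in E}X_i^{e-1}X_j .
$$

\begin{lemma}
\label{lem:smooth}
Let $c_1,\dotsc,c_d$ be nonzero elements of a field containing $k$.
Then the form $\sum_jc_jX_j^e+\eps\Psi$ is nonsingular.
\end{lemma}

\begin{proof}
The partial derivatives of this form are those of $\eps\Psi$. It
suffices to show that $X_1=\dotsb=X_{d-1}=0$ at any common zero of
these derivatives, because the form then takes the value $c_dX_d^e$.

If $e\geq3$, then
$$
\frac{\partial\Psi}{\partial X_d}=X_{d-1}^{e-1},\qquad
\frac{\partial\Psi}{\partial X_j}=X_{j-1}^{e-1}-X_j^{e-2}X_{j+1}
\quad(2\leq j\leq d-1).
$$
So $X_{d-1},X_{d-2},\dotsc,X_1$ vanish in turn.

If $e=2$, then $s$ is even. The derivatives with respect to
$X_1,\dotsc,X_s$ are linear forms in these variables. Their matrix is
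the adjacency matrix of the graph with edge set $E$, which is
alternating as the characteristic is $2$. The only perfect matching of
this graph is $(1,2),(3,4),\dotsc,(s-1,s)$. Hence the Pfaffian is $1$,
and $X_1=\dotsb=X_s=0$.
\end{proof}

\begin{lemma}
\label{lem:exponents}
There are $a_1,\dotsc,a_d\in\Z^n$, pairwise incongruent modulo $e$,
with the following property. If $v$ is a valuation on $F$ for which
$x_1,\dotsc,x_n$ are not all units, then
$$
v\bigl(x^{(e-1)a_i+a_j}\bigr)>0\quad\text{for some }(i,j)\in E .
$$
\end{lemma}

\begin{proof}
It is enough to arrange that, among the vectors $(e-1)a_i+a_j$ with
$(i,j)\in E$, there are $b_1,\dotsc,b_{n+1}$ that span $\Q^n$ and
satisfy a linear relation with positive integer coefficients. Indeed,
suppose that $v(x^{b_j})\leq0$ for all $j$. The relation forces all
these values to be $0$. Since the $b_j$ span $\Q^n$ and the value
group is torsion free, all $x_i$ are then units.

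If $(e,n,d)=(2,3,5)$, take
$$
a_1=u_1,\quad a_2=u_2,\quad a_3=u_3,\quad
a_4=-u_1-u_2-2u_3,\quad a_5=0 .
$$
These are distinct modulo $2$. The pairs in $E$ give the vectors
$(1,1,0)$, $(0,1,1)$, $(1,0,1)$, and $(-1,-1,-1)$. The first three are
linearly independent, and their sum is $-2$ times the last.

In all other cases $s\geq n+2$. For $e\geq3$ this follows from
$s>3^{n-1}$. For $e=2$, we have $s=4$ if $n=2$, $s\geq6$ if $n=3$, and
$s\geq2^{n-1}$ if $n\geq4$. Choose distinct classes
$\alpha_1,\dotsc,\alpha_d\in(\Z/e)^n$, and put
$u_{n+1}=-(u_1+\dotsb+u_n)$. For $1\leq j\leq n+1$, choose a lift
$r_j\in\Z^n$ of $\alpha_{j+1}-\alpha_j$ and set
$$
b_j=eNu_j+r_j .
$$
As the integer $N$ grows, $b_j/eN$ tends to $u_j$. So for large $N$,
the vectors $b_1,\dotsc,b_n$ are a basis of $\Q^n$ in which all
coordinates of $b_{n+1}$ are negative. Let $a_1$ lift $\alpha_1$, and
define $a_{j+1}=b_j-(e-1)a_j$ for $1\leq j\leq n+1$. Then
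$a_{j+1}\equiv r_j+a_j \pmod e$, so $a_{j+1}$ lifts $\alpha_{j+1}$. For
$j>n+2$, let $a_j$ be any lift of $\alpha_j$.
\end{proof}

With exponents as in Lemma~\ref{lem:exponents}, our form is
\begin{equation}
\label{eq:wild}
\Phi=\sum_{j=1}^dx^{a_j}X_j^e+\eps\sum_{(i,j)\in E}X_i^{e-1}X_j .
\end{equation}

\begin{prop}
\label{prop:wild}
The form \eqref{eq:wild} is nonsingular and locally isotropic over $F$.
\end{prop}

\begin{proof}
It is nonsingular by Lemma~\ref{lem:smooth}. Let $(H,v)$ be a
henselian valued field containing $F$, with $v$ trivial on $k$ and
nontrivial on $F$. Note that $\eps$ is a unit for $v$.

If all $x_i$ are units, then the reduction of $\Phi$ is nonsingular by
Lemma~\ref{lem:smooth}. It is defined over a field of transcendence
degree $\leq n-1$ over $k$. As $d>e^{n-1}$, Lemma~\ref{lem:tsen} shows
that $\Phi$ is isotropic over $H$.

Otherwise, Lemma~\ref{lem:exponents} gives $(i,j)\in E$ such that
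$b=(e-1)a_i+a_j$ satisfies $v(x^b)>0$. Substitute $X_i=1$ and
$X_j=x^{a_i}T$, and set the other variables to zero. Then $\Phi$
becomes
$$
x^{a_i}\bigl(1+\eps T+x^bT^e\bigr).
$$
The second factor reduces to $1+\eps T$, which has a simple root. By
Hensel's lemma, it has a root in $H$.
\end{proof}

\section{Failure of the local-global principle}
\label{sec:failure}

We can now assemble the preceding results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a transcendence basis $x_1,\dotsc,x_n$ of $K/k$ as in
Lemma~\ref{lem:basis}, and let $F=k(x_1,\dotsc,x_n)$. Let $\Phi$ be
the form \eqref{eq:tame} if $e$ is invertible in $k$, and the form
\eqref{eq:wild} if it is not. In both cases $\Phi$ is nonsingular, of
degree $e$ and dimension $d$. By Propositions~\ref{prop:tame}
and~\ref{prop:wild}, it is locally isotropic over $F$, and therefore
over the finite extension $K$.

The coefficients of $\Phi$ lie in $R[x_1^{\pm1},\dotsc,x_n^{\pm1}]$.
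Since $\eps\in\mm$, it is congruent modulo $\mm$ to
$\sum_jx^{a_j}X_j^e$, where the $a_j$ are pairwise incongruent modulo
$e$. So $\Phi$ is anisotropic over $K$ by Proposition~\ref{prop:aniso}.
\end{proof}

For a rational function field, the given variables satisfy the
conclusion of Lemma~\ref{lem:basis}, so examples can be written down
at once. Over $\C(x,y,z)$, take $\eps=3$ and
$$
g=\frac{3(1+x+y+z)^5}{xyz},\qquad h=\frac{3(1+2x+3y+4z)^5}{xyz}.
$$
Then the diagonal quadratic form
$$
\langle\,1,\ x+g^2,\ y,\ y(x+g^2+h^2),\ z\,\rangle
$$
is a counterexample of dimension $5$. Appending the entries $xz$,
$yz$, $xyz$ one at a time gives counterexamples of dimensions $6$,
$7$, $8$. In characteristic $2$, let $t\in k$ be transcendental over
$\F_2$ and take $\eps=t$. Then
$$
xX_1^2+X_2^2+yX_3^2+x^{-1}y^{-3}X_4^2+t\,(X_1X_2+X_2X_3+X_3X_4)
$$
is a counterexample over $k(x,y)$. Here the vectors $b_j$ in the proof
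of Lemma~\ref{lem:exponents} are $(1,0)$, $(0,1)$, and $(-1,-2)$.

\begin{remark}
\label{rem:cycles}
If $e$ is a power of a prime $l$, then the hypersurface $\Phi=0$ does
not even have a zero-cycle of degree $1$ over $K$. To see this, recall
that the degree of a finite extension of a valued field is the sum of
the degrees of the extensions of henselizations. By Ostrowski's lemma,
each summand is divisible by the corresponding ramification index and
residue degree. So in an extension of degree prime to $l$, the
valuation has a prolongation for which both numbers are prime to $l$.
Apply this in turn to the two valuations in the proof of
Proposition~\ref{prop:aniso}. The value group $\Z^n$ is replaced by a
group containing it with index prime to $l$, in which the $a_j$ are
still distinct modulo $e$. Hence $\Phi$ stays anisotropic over every
finite extension of $K$ of degree prime to $l$.
\end{remark}

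\section{Quadratic forms of small dimension}
\label{sec:small}

In dimensions $3$ and $4$, isotropy amounts to the vanishing of a
Brauer class. We show that a suitable ample divisor detects such
classes. This is a standard type of consequence of the Lefschetz
theorems, but we give the argument in order to cover countable fields
and characteristic $2$. For $\mu_2$ we use flat cohomology. A general
version of the next lemma is due to Cotner and Zavyalov~\cite{CZ}.

\begin{lemma}
\label{lem:lefschetz}
Let $X$ be a smooth projective variety over $k$ of dimension $\geq3$,
and let $\OO(1)$ be very ample. For all large $m$ and all smooth
$Y\in|\OO(m)|$, the map $H^i(X,\mu_2)\to H^i(Y,\mu_2)$ is surjective
for $i=1$ and injective for $i=2$.
\end{lemma}

\begin{proof}
In characteristic $\neq2$, this is the weak Lefschetz theorem. Suppose
that the characteristic is $2$. On a smooth variety we then have
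$H^i(-,\mu_2)=H^{i-1}_{\text{\'et}}(-,\nu)$, where
$\nu=\OO^\times/\OO^{\times2}$. Let $B^1\subset Z^1$ be the sheaves of
exact and closed $1$-forms, and let $C$ be the Cartier operator. There
are exact sequences of \'etale sheaves, compatible with restriction to
$Y$ (see \cite[III, \S4]{milne}),
\begin{gather*}
0\to\OO\xrightarrow{f\mapsto f^2}\OO\to B^1\to0,\qquad
0\to B^1\to Z^1\xrightarrow{C}\Omega^1\to0,\\
0\to\nu\to Z^1\xrightarrow{1-C}\Omega^1\to0 .
\end{gather*}
For each of these sheaves, write $H^j(X,Y;-)$ for the relative
cohomology that fits into the long exact sequence of restriction from
$X$ to $Y$. We must show that $H^1(X,Y;\nu)=0$.

By Serre duality and Serre vanishing, for large $m$ the sheaves
$\OO_X(-Y)$, $\OO_X(-2Y)$, and $\Omega_X^1(-Y)$ have no cohomology in
degrees $\leq2$. Thus $H^j(X,Y;\OO)=0$ for $j\leq2$, and
$H^j(Y,\OO_Y(-Y))=0$ for $j\leq1$. The kernel of the surjection
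$\Omega^1_X\to\Omega^1_Y$ is an extension of $\OO_Y(-Y)$ by
$\Omega_X^1(-Y)$, so $H^j(X,Y;\Omega^1)=0$ for $j\leq1$. The three
sequences now give the vanishing of $H^j(X,Y;-)$ for $j\leq1$, first
for $B^1$, then for $Z^1$, and then for $\nu$.
\end{proof}

\begin{prop}
\label{prop:restriction}
Let $X$ be a smooth projective variety over $k$ of dimension $\geq3$.
There is a smooth ample divisor $Y\subset X$ for which
$\Br(X)[2]\to\Br(Y)[2]$ is injective.
\end{prop}

\begin{proof}
Fix $m\geq6$ large enough for Lemma~\ref{lem:lefschetz}. Ji
\cite[Theorem~1.1]{ji} proves that, for a very general
$Y\in|\OO(m)|$, the restriction map on divisor class groups has
torsion cokernel. Applying this over an uncountable algebraically
closed extension of $k$, we see that the geometric generic member of
$|\OO(m)|$ has Picard number at most $\rho(X)$. Since $k$ is not
algebraic over a finite field, every smooth projective family over a
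$k$-variety has a closed fiber with the same Picard number as the
geometric generic fiber. This is due to Andr\'e in characteristic $0$
(see also \cite{MP}), and to Ambrosi~\cite{ambrosi} and
Christensen~\cite{christensen} in positive characteristic. So there is
a smooth $Y\in|\OO(m)|$, defined over $k$, with $\rho(Y)\leq\rho(X)$.

The group of algebraically trivial line bundles is divisible. Hence
the Kummer sequence gives
\begin{equation}
\label{eq:kummer}
0\to\NS(X)/2\to H^2(X,\mu_2)\to\Br(X)[2]\to0,
\end{equation}
and $H^1(X,\mu_2)=\Pic(X)[2]$ maps onto $\NS(X)[2]$. The same holds
for $Y$. By Lemma~\ref{lem:lefschetz}, the map $\NS(X)/2\to\NS(Y)/2$
is injective and the map $\NS(X)[2]\to\NS(Y)[2]$ is surjective.
Counting dimensions over $\F_2$, we find
\begin{align*}
\dim\NS(Y)/2&=\rho(Y)+\dim\NS(Y)[2]\\
&\leq\rho(X)+\dim\NS(X)[2]=\dim\NS(X)/2 .
\end{align*}
So $\NS(X)/2\to\NS(Y)/2$ is bijective. Now compare the sequences
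\eqref{eq:kummer} for $X$ and $Y$. The middle map is injective, so the
map on Brauer groups is injective too.
\end{proof}

\begin{prop}
\label{prop:sha}
Let $K$ be a function field of transcendence degree $n\geq3$, and
assume that $n=3$ or $\operatorname{char}k\neq2$. If an \'etale
quadratic algebra or a quaternion algebra over $K$ splits over $K_v$
for every discrete valuation $v$, then it splits over $K$.
\end{prop}

\begin{proof}
There is a smooth projective variety $X$ such that $k(X)$ is an
extension of $K$ of odd degree. In characteristic $\neq2$, this is
Gabber's theorem on alterations \cite[Theorem~2.1]{IT}. In
characteristic $2$ we have $n=3$, and we may take $k(X)=K$ by
resolution of singularities~\cite{CP}. The hypothesis passes to finite
extensions, and an extension of odd degree does not split a nonsplit
algebra of either kind. So we may assume that $K=k(X)$. Let $Y$ be as
in Proposition~\ref{prop:restriction}, and let $w$ be the valuation
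defined by $Y$.

Suppose that $L/K$ is a separable quadratic field extension that
splits over every $K_v$. By purity of the branch locus, the
normalization $X'$ of $X$ in $L$ is \'etale over $X$. The preimage of
$Y$ in $X'$ is smooth, and it is connected because it is ample. So it
is irreducible, which contradicts the splitting of $L$ over $K_w$.

Now let $D$ be a quaternion algebra that splits over every $K_v$. If
$v$ is defined by a prime divisor of $X$, then a maximal order of $D$
over the valuation ring of $v$ becomes a matrix algebra after
completion. This order is therefore an Azumaya algebra. By purity for
the Brauer group~\cite{cesnavicius}, the class of $D$ comes from some
$\beta\in\Br(X)[2]$. The image of $\beta$ over the completed valuation
ring of $w$ is zero, so $\beta$ vanishes in $\Br(k(Y))$. Since $Y$ is
smooth, $\Br(Y)\to\Br(k(Y))$ is injective. Hence $\beta|_Y=0$, and
$\beta=0$ by the choice of $Y$.
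\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $K$ be as in (1) or (2), and let $q$ be a nonsingular quadratic
form of dimension $d\leq4$ that is isotropic over every $K_v$. Then
$d\geq2$. Let $Q$ be the quadric $q=0$.

If $d=2$, then $Q$ is the spectrum of an \'etale quadratic algebra. If
$d=3$, it is the Severi--Brauer variety of a quaternion algebra. In
both cases $Q(K)\neq\varnothing$ by Proposition~\ref{prop:sha}.

If $d=4$, then the two rulings of $Q$ define an \'etale quadratic
$K$-algebra $L$, and the lines on $Q$ form a smooth conic $\Gamma$
over $L$. Sending a point to the pair of lines through it identifies
$Q$ with the Weil restriction $R_{L/K}\Gamma$. Let $L'$ be a field
factor of $L$. A discrete valuation $w$ on $L'$ lies over a discrete
valuation $v$ on $K$, and a point of
$Q(K_v)=\Gamma(L\otimes_KK_v)$ gives a point of $\Gamma(L'_w)$. By
Proposition~\ref{prop:sha} for $L'$, we have
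$\Gamma(L')\neq\varnothing$. Thus $Q(K)=\Gamma(L)\neq\varnothing$.

This proves (2) and the cases $d\leq4$ of (1). When $n=3$, the
principle fails for $5\leq d\leq8$ by Theorem~\ref{thm:main}, and it
holds for $d\geq9$ because $K$ is a $C_3$-field.
\end{proof}

\begin{remark}
\label{rem:conics}
Let $K=k(x,y)$. As in the proof of Proposition~\ref{prop:sha}, a
quaternion algebra that splits over every $K_v$ has its class in
$\Br(\P^2_k)=0$. So the principle holds for ternary quadratic forms
over $K$, and the condition $d\geq4$ cannot be dropped from
Theorem~\ref{thm:main}.
\end{remark}

Theorem~\ref{thm:small} raises the question of whether, for all
$n\geq3$, the principle for quadratic forms fails exactly when
$2^{n-1}<d\leq2^n$. The first undecided case is $n=4$ and $d=5$.
Through Pfister neighbors, it includes the question of whether a
nonzero unramified symbol of degree $3$ on a fourfold stays nonzero
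over the function field of some divisor.

Finally, our proof of anisotropy needs a nontrivial valuation on $k$,
so it says nothing over $\overline{\F}_p$. For $n\geq3$ we do not know
whether counterexamples of dimension $2^n$ exist there, and there is
some reason for caution. Scavia and Suzuki \cite[Theorem~1.1]{SS} show
that, for odd $p\equiv2\pmod3$, the cube of the Fermat cubic curve over
$\overline{\F}_p$ has no nonzero $2$-primary unramified cohomology in
degree $3$. For that product of elliptic curves, the class used in
\cite{AS} to prove anisotropy therefore vanishes.

\end{document}
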